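\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sep}{Sep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Counting maps between curves over finite fields}
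\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11G20, 14H05, 14H30, 94B65}

\keywords{Theorem of de Franchis and Severi, subfields of function
  fields, spherical codes, Riemann Hypothesis over finite fields}

\begin{abstract}
  We prove a subexponential form of the finiteness theorem of de
  Franchis and Severi over finite fields. A curve of genus $g$ over a
  field with $q$ elements has, up to isomorphism of the target, at
  most $\exp(Cg\log q/\log g)$ separable morphisms onto curves of
  genus at least $2$, where $C$ is an absolute constant. As an
  application, the same bound holds for a curve over a number field
  with good reduction at a prime of norm $q$.
\end{abstract}

\maketitle

\section{Introduction}

The finiteness theorems of the theory of algebraic curves differ
greatly in how well they are understood quantitatively. The number of
automorphisms of a curve of genus $g\geq 2$ is bounded by a polynomial
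in $g$, in every characteristic. By the theorems of de Franchis and
Severi, such a curve also has only finitely many separable maps onto
other curves of genus at least $2$. Here, however, the known upper
bounds are very much larger than the known examples.

We study this second problem over a finite field. To state it
precisely, let $k$ be a perfect field and let $X/k$ be a smooth,
projective and geometrically connected curve of genus $g\geq 2$. For
another such curve $Y/k$, we write $\Sep(X,Y)$ for the set of
non-constant separable $k$-morphisms $X\to Y$. We write $\sub(X)$ for
the set of fields $L$ such that
$$
k\subset L\subset k(X),\qquad k(X)/L \text{ is finite and
  separable},\qquad L\text{ has genus}\geq 2.
$$
Thus $\sub(X)$ classifies the separable maps from $X$ onto curves of
genus $\geq 2$, up to isomorphism of the target.

The growth of $|\sub(X)|$ was investigated by Howard and
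Sommese~\cite{hs} over $\Cc$, and by Kani~\cite{kani} in arbitrary
characteristic. Kani proved a bound of size $\exp(O(g^2))$, and he
gave examples showing that no polynomial bound is possible. Over the
complex numbers, Tanabe~\cite{tanabe1,tanabe2} obtained bounds of size
$\exp(O(g\log g))$, first for a fixed target and then for a variable
one; see also the work of Naranjo and Pirola~\cite{np}. For a fixed
complex target, Heier~\cite[Conj. 2.2]{heier} conjectures that the
number of maps is polynomial in $g$.

Our main result is that the growth is slower than any exponential over
each finite field.

\begin{theorem}\label{th-severi}
  There is an absolute constant $C>0$ such that, for every finite
  field $k$ with $q$ elements and every curve $X/k$ of genus
  $g\geq 2$, we have
$$
|\sub(X)|\leq \exp\Bigl(\frac{Cg\log q}{\log g}\Bigr).
$$
\end{theorem}

For a fixed target, the estimate improves with the genus of the
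target.

\begin{theorem}\label{th-franchis}
  There is an absolute constant $C>0$ such that, for $k$ and $X$ as
  above and for every curve $Y/k$ of genus $h\geq 2$, we have
$$
|\Sep(X,Y)|\leq \exp\Bigl(C\,\frac{\log h}{h}\cdot\frac{g\log q}{\log
  g}+C(\log g)^2\Bigr).
$$
\end{theorem}

\begin{remark}
  (1) Both bounds are $\exp(o(g))$ as $g\to\infty$ with
  $q=g^{o(1)}$. No assumption is made on the gonality or on the
  Jacobian of $X$, and wild ramification is allowed.
\par
(2) These results do not determine the true order of growth, which we
expect to be much smaller. They also give no subexponential bound for
arbitrary complex curves, and in particular they do not prove Heier's
conjecture. We discuss the limits of the method in
Section~\ref{sec-comments}.
\end{remark}

We have not found a subexponential bound for either quantity in the
literature. The closest result known to us concerns rational points on
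\emph{non-constant} curves over a function field: Buium and
Voloch~\cite{bv} give a bound which is exponential in the
Mordell--Weil rank, and ranks can be estimated by Brumer's
method~\cite{brumer}. Theorem~\ref{th-franchis} follows a similar
pattern. The additional difficulty in Theorem~\ref{th-severi} is that
the target varies, and that its genus may be comparable to $g$.

The proof runs as follows. The Jacobian of $X$ attaches a vector in a
euclidean space to each map, and positivity of intersection numbers
shows that these vectors form a spherical code. This is the principle
of Mumford~\cite{mumford}, which Kani~\cite{kani} applied to
subfields. For a fixed target, the dimension of the space is
controlled by the multiplicities of the Frobenius eigenvalues of $X$,
and the Riemann Hypothesis shows that these are
$\ll g\log q/\log g$. This gives Theorem~\ref{th-franchis}. For
Theorem~\ref{th-severi}, we separate the targets according to their
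genus $h$. If $h<g^{4/7}$, there are few enough curves of genus $h$
over $k$ that we can sum over all of them. If $h\geq g^{4/7}$, we use
a second code, made of the traceless parts of the projectors attached
to \emph{maximal} subfields. Its cosines are at most $3/h$, whatever
the degrees of the maps, and this is enough although the dimension may
be as large as $4g^2$.

Reduction modulo a prime transfers the result to characteristic
zero. In Section~\ref{sec-nf}, we prove:

\begin{theorem}\label{th-nf}
  Let $F$ be a number field and let $X/F$ be a curve of genus
  $g\geq 2$ with good reduction at a prime ideal of norm $q$. Then
$$
|\sub(X)|\leq \exp\Bigl(\frac{Cg\log q}{\log g}\Bigr),
$$
where $C$ is the constant of Theorem~\ref{th-severi}.
\end{theorem}

For instance, if $X$ is defined over $\Qq$ and has good reduction at
all primes not dividing $N$, then $X$ has at most
$\exp(O(g\log\log(3N)/\log g))$ maps over $\Qq$ onto curves of genus
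$\geq 2$, up to isomorphism of the target.

\subsection*{Notation}

We write $|A|$ for the number of elements of a finite set $A$. All
constants implied by the symbols $\ll$ and $O(\cdot)$ are absolute.

Unless it is given as a subvariety of some other variety, a curve is
smooth, projective and geometrically connected. The Jacobian of $X$ is
denoted $J_X$. A morphism $f\colon X\to Y$ of degree $d\geq 1$ induces
homomorphisms $f^*\colon J_Y\to J_X$ and $f_*\colon J_X\to J_Y$ with
$f_*f^*=d$. Traces and eigenvalues of endomorphisms of a Jacobian are
taken on its $\ell$-adic Tate module, for some prime $\ell$ different
from the characteristic. In particular, the identity of $J_X$ has
trace $2g$.

\section{Spherical codes}\label{sec-codes}

We need a bound for spherical codes which is uniform in both the angle
and the dimension. For a fixed angle, the estimate below is a weak
form of the theorem of Kabatjanskii and Levenshtein~\cite{kl}. For
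cosines of size $1/\sqrt{n}$ in dimension $n$, a polynomial bound of
this kind is given by Fouvry, Kowalski and
Michel~\cite[Th. 2.1]{fkm}. Since constants do not matter to us, we
can cover all ranges with the tensor power argument of
Welch~\cite{welch}, used as in the paper~\cite{alon} of Alon.

\begin{proposition}\label{pr-code}
  Let $n\geq 1$ and $0<\eps\leq 3/4$. Let $S$ be a non-empty set of
  unit vectors in $\Rr^n$ such that $\langle x,y\rangle\leq\eps$ for
  all $x\not=y$ in $S$. Then
$$
\log |S|\ll \Bigl(\eps^2n+\log\frac{2}{\eps}\Bigr)\log\frac{2}{\eps}.
$$
\end{proposition}

\begin{proof}
  The points of $S$ are at mutual distance $\geq 1/\sqrt{2}$, so a
  comparison of volumes gives $|S|\leq (1+2\sqrt{2})^n$. This proves
  the result for $\eps>1/4$, and we now assume that $\eps\leq 1/4$.

  Let $N=|S|$, let $x$ and $y$ be independent and uniformly
  distributed in $S$, and put $u=\langle x,y\rangle$. For an integer
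  $j\geq 1$, we have
$$
\expect(u^{2j-1})=\|\expect(x^{\otimes (2j-1)})\|^2\geq 0,
$$
and therefore
$$
\expect(u^{2j})\leq \expect(|u|^{2j-1})\leq
2\,\expect(\max(u,0)^{2j-1})\leq \frac{2}{N}+2\eps^{2j-1}.
$$
The symmetric matrix $(\langle x,y\rangle^j)_{x,y\in S}$ has trace $N$
and rank at most $R=\binom{n+j-1}{j}$. The sum of the squares of its
entries is thus at least $N^2/R$, and we obtain
\begin{equation}\label{eq-welch}
  \frac{1}{R}\leq \frac{2}{N}+2\eps^{2j-1}.
\end{equation}

Take $j=\lceil 16\eps^2n+\log(4/\eps)\rceil$. Then
$\eps^2(n+j)/j\leq 1/8<e^{-2}$, so that
$$
R\leq \Bigl(\frac{e(n+j)}{j}\Bigr)^j\leq e^{-j}\eps^{-2j}.
$$
It follows that $2\eps^{2j-1}R\leq 2e^{-j}/\eps\leq 1/2$,
and~(\ref{eq-welch}) gives $N\leq 4R\leq 4\eps^{-2j}$, as required.
\end{proof}

\begin{remark}
  Only an upper bound on the inner products is assumed. This matters
  below, because composing a map with the hyperelliptic involution of
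  the target, if there is one, changes the sign of the associated
  vector. Helfgott and Venkatesh~\cite{hv} have used bounds for
  spherical codes in a similar way in Mordell--Weil lattices.
\end{remark}

\section{Proof of the main result}\label{sec-proof}

Theorem~\ref{th-severi} will follow from Theorem~\ref{th-franchis} and
two further estimates. The first one does not require the field to be
finite.

\begin{proposition}[Subfields of large genus]\label{pr-large}
  Let $X$ be a curve of genus $g\geq 2$ over a perfect field, and let
  $H\geq 4$. The number of $L\in\sub(X)$ of genus $\geq H$ is at most
$$
\exp\Bigl(O\Bigl(\frac{g^2\log g}{H^2}+(\log g)^3\Bigr)\Bigr).
$$
\end{proposition}

\begin{proposition}[Counting targets]\label{pr-curves}
  Let $k$ be a field with $q$ elements and let $h\geq 2$. The curves
  of genus $h$ over $k$ fall into at most $\exp(O(h^{3/2}\log (qh)))$
  isomorphism classes over $\bar{k}$.
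\end{proposition}

For fixed $q$, de Jong and Katz~\cite{djk} have the stronger bound
$\exp(O_q(h\log h))$. Any exponent of $h$ smaller than $2$ is enough
for us, and we will give a short direct proof which is uniform in $q$.

Let us first deduce Theorem~\ref{th-severi}. For a curve $Y/k$ of
genus $h\geq 2$, the number of $L\in\sub(X)$ which are $k$-isomorphic
to $k(Y)$ is $|\Sep(X,Y)|/|\Aut_k(Y)|$. The $k$-forms $Y'$ of $Y$
correspond to the orbits of the finite group $\Aut_{\bar{k}}(Y)$
acting on itself by Frobenius-twisted conjugation, and the stabilizers
are the groups $\Aut_k(Y')$. Hence
$$
\sum_{Y'}\frac{1}{|\Aut_k(Y')|}=1.
$$
By Theorem~\ref{th-franchis} and Proposition~\ref{pr-curves}, the
number of $L\in\sub(X)$ of genus $h$ is therefore at most
$$
\exp\Bigl(O\Bigl(h^{3/2}\log(qh)+\frac{g\log q}{\log g}+(\log
g)^2\Bigr)\Bigr).
$$
We sum this over $2\leq h<H$, where $H=\max(4,g^{4/7})$, and we use
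Proposition~\ref{pr-large} for the remaining subfields. This gives
$$
\log|\sub(X)|\ll \frac{g\log q}{\log g}+g^{6/7}\log(qg)+(\log g)^3\ll
\frac{g\log q}{\log g},
$$
which is Theorem~\ref{th-severi}.

\medskip

Before proving the three ingredients, we recall some facts from Weil's
theory of correspondences (see~\cite{weil}
and~\cite[\S\S 19--21]{mumford-av}). Let $Y$ and $Y'$ be curves over
a perfect field $k$.
\par
(a) The group $\Hom_k(J_Y,J_{Y'})$ is free of finite rank, and its
tensor product with $\Zz_{\ell}$ embeds in the module of
Galois-equivariant maps between the Tate modules.
\par
(b) Let $u^{\dagger}$ be the transpose of $u$ for the canonical
polarizations. Then
$$
\langle u,v\rangle=\Tr(u^{\dagger}v)
$$
is a positive definite inner product on
$\Hom_k(J_Y,J_{Y'})\otimes\Rr$. For a finite morphism $f$ of curves,
we have $(f^*)^{\dagger}=f_*$.
\par
(c) Let $D$ and $E$ be divisors on $Y\times Y'$, of degrees $(d,d')$
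and $(e,e')$ over the two factors, which induce the homomorphisms $u$
and $v$ from $J_Y$ to $J_{Y'}$. Then
\begin{equation}\label{eq-weil}
  D\cdot E=de'+d'e-\langle u,v\rangle.
\end{equation}

We begin the proof of Theorem~\ref{th-franchis} by bounding the
multiplicities of Frobenius eigenvalues. This is Brumer's use of the
explicit formula~\cite{brumer}. The positivity argument of Drinfeld
and Vl\u{a}du\c{t}~\cite{dv} makes it uniform over all curves.

\begin{lemma}\label{lm-mult}
  Let $X$ be a curve of genus $g\geq 2$ over a field $k$ with $q$
  elements. Every eigenvalue of the Frobenius endomorphism of $J_X$
  has multiplicity at most $16g\log q/\log g$.
\end{lemma}

\begin{proof}
  By the Riemann Hypothesis, the eigenvalues are
  $\sqrt{q}e^{i\theta_j}$ for $1\leq j\leq 2g$, with $\theta_j$
  real. If $k_n$ is the extension of $k$ of degree $n\geq 1$, then
$$
\sum_{j}e^{in\theta_j}=a_n-b_n,\quad\text{ where }\quad
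a_n=q^{n/2}+q^{-n/2},\quad b_n=q^{-n/2}|X(k_n)|\geq 0.
$$
Let $T=1+\lfloor 2\log g/\log q\rfloor$ and $w_n=1-n/T$. Since
$q^{(T-1)/2}\leq g$, we have
$$
\sum_{1\leq n<T}w_na_n\leq \frac{2g}{1-2^{-1/2}}\leq 7g.
$$
The Fej\'er kernel $\Phi(\theta)=1+2\sum_{1\leq n<T}w_n\cos n\theta$
is non-negative and satisfies $\Phi(0)=T$. For all real $\theta$, we
have
$$
\sum_j\Phi(\theta_j-\theta)=2g+2\sum_{1\leq n<T}w_n(a_n-b_n)\cos
n\theta.
$$
The case $\theta=0$ shows that $\sum w_nb_n\leq 8g$. The right-hand
side is therefore at most $32g$ for every $\theta$. Hence
$\sqrt{q}e^{i\theta}$ has multiplicity at most $32g/T$, and the result
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-franchis}]
  We may assume that $h\leq g$, since otherwise there is no map. Let
  $m_X(\alpha)$ and $m_Y(\alpha)$ be the multiplicities of $\alpha$ as
  a Frobenius eigenvalue for $X$ and $Y$. An equivariant map respects
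  generalized eigenspaces. By~(a) and Lemma~\ref{lm-mult}, the
  euclidean space $V=\Hom_k(J_Y,J_X)\otimes\Rr$ therefore satisfies
\begin{equation}\label{eq-dim}
  \dim V\leq \sum_{\alpha}m_X(\alpha)m_Y(\alpha)\leq
  \frac{32hg\log q}{\log g}.
\end{equation}

Let $f\not=f'$ be elements of $\Sep(X,Y)$, of degrees $d$ and $d'$. We
have $\langle f^*,f^*\rangle=2hd$. The graphs of $f$ and $f'$ are
distinct irreducible curves, so their intersection number is
non-negative, and~(\ref{eq-weil}) gives
$\langle f^*,f'^*\rangle\leq d+d'$. If $1/2\leq d/d'\leq 2$, we deduce
Mumford's inequality
$$
\frac{\langle f^*,f'^*\rangle}{\|f^*\|\,\|f'^*\|}\leq
\frac{d+d'}{2h\sqrt{dd'}}\leq \frac{3}{2h}.
$$

By the Riemann--Hurwitz formula, all degrees are at most $g-1$, so
they lie in $O(\log g)$ dyadic intervals. For each interval, we apply
Proposition~\ref{pr-code} with $\eps=3/(2h)$ to the vectors
$f^*/\|f^*\|$. The theorem follows from~(\ref{eq-dim}).
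\end{proof}

We next compare maps with different targets. Until the end of the
proof of Proposition~\ref{pr-large}, the field $k$ is only assumed to
be perfect. If $L\in\sub(X)$ has genus $h$ and corresponds to a map
$f\colon X\to Y$ of degree $d$, we put, following Kani,
$$
e_L=\frac{1}{d}f^*f_*\in \End_k(J_X)\otimes\Qq.
$$
This is an idempotent with $e_L^{\dagger}=e_L$ and $\Tr(e_L)=2h$.

\begin{lemma}[Quasi-orthogonality of subfields]\label{lm-ortho}
  Let $L$ and $L'$ be elements of $\sub(X)$, of genera $h$ and $h'$,
  which together generate $k(X)$. Then
$$
\Tr(e_Le_{L'})\leq 2+\frac{2(h-1)(h'-1)}{g-1}.
$$
\end{lemma}

\begin{proof}
  Let $f\colon X\to Y$ and $f'\colon X\to Y'$ be the corresponding
  maps, of degrees $d$ and $d'$, and write
$$
a=2g-2,\qquad b=2h-2,\qquad b'=2h'-2.
$$
By assumption, $(f,f')$ maps $X$ birationally onto a curve
$D\subset Y\times Y'$. This curve has degrees $(d,d')$ and induces the
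homomorphism $f'_*f^*$. By~(\ref{eq-weil}), we have
$$
D\cdot D=2dd'-\Tr(f_*f'^*f'_*f^*)=dd'\bigl(2-\Tr(e_Le_{L'})\bigr).
$$
The arithmetic genus of $D$ is at least $g$, so the adjunction formula
gives
$$
D\cdot D+bd+b'd'\geq a.
$$
On the other hand, the Riemann--Hurwitz formula shows that
$(a-bd)(a-b'd')\geq 0$, which means that $bd+b'd'-a\leq bb'dd'/a$.
Thus $\Tr(e_Le_{L'})\leq 2+bb'/a$.
\end{proof}

We call $L\in\sub(X)$ \emph{maximal} if $L\not=k(X)$ and no field lies
strictly between $L$ and $k(X)$. Two distinct maximal subfields
generate $k(X)$. The second term in Lemma~\ref{lm-ortho} may be a
fixed proportion of $\Tr(e_L)$, but it disappears when the scalar
parts of the projectors are removed.

\begin{lemma}[Spherical codes from subfields]\label{lm-maximal}
  For $h\geq 4$, the number of maximal $L\in\sub(X)$ of genus $h$ is
  at most
$$
\exp\Bigl(O\Bigl(\frac{g^2\log h}{h^2}+(\log h)^2\Bigr)\Bigr).
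$$
\end{lemma}

\begin{proof}
  For such a subfield $L$, let
$$
v_L=e_L-\frac{h}{g}\in\End_k(J_X)\otimes\Rr.
$$
We have $g-1\geq 2(h-1)$, hence $h/g\leq 2/3$, and therefore
$$
\|v_L\|^2=2h-\frac{2h^2}{g}\geq \frac{2h}{3}.
$$
If $L'$ is another maximal subfield of genus $h$, then
Lemma~\ref{lm-ortho} gives
$$
\langle v_L,v_{L'}\rangle=\Tr(e_Le_{L'})-\frac{2h^2}{g}\leq
2+\frac{2(h-1)^2}{g-1}-\frac{2h^2}{g}\leq 2,
$$
because $(h-1)/(g-1)\leq h/g$. The unit vectors $v_L/\|v_L\|$ thus
have mutual inner products at most $3/h$. By~(a), they lie in a space
of dimension at most $4g^2$, and we conclude with
Proposition~\ref{pr-code}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-large}]
  Any $L\in\sub(X)$ of genus $\geq H$ is the last term of a chain
$$
k(X)=L_0\supset L_1\supset\cdots\supset L_r=L,\qquad r\geq 0,
$$
in which each field is a maximal subfield of the previous one. All
these extensions are separable. By the Riemann--Hurwitz formula, the
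genus $g_i$ of $L_i$ satisfies $g_i\geq H$ and
$g_i-1\leq 2^{-i}(g-1)$. Hence $r\leq\log_2g$ and $g_i\leq 2^{1-i}g$.

Once $L_i$ is given, we apply Lemma~\ref{lm-maximal} to the curve with
function field $L_i$, and we sum over the possible values of
$g_{i+1}$. The number of choices for $L_{i+1}$ is at most
$$
\exp\Bigl(O\Bigl(\frac{4^{-i}g^2\log g}{H^2}+(\log g)^2\Bigr)\Bigr).
$$
It remains to take the product over $i<r$ and the sum over $r$.
\end{proof}

Finally, we turn to Proposition~\ref{pr-curves}. We need a weak form
of the classical lower bound for the Hilbert function of a
non-degenerate variety. The following proof is valid in every
characteristic. It relies on a triangulation argument which is
familiar in the study of sumsets (compare~\cite{mr}).

\begin{lemma}\label{lm-hilbert}
  Let $W\subset\Pp^w$ be an irreducible variety of dimension $\geq 2$
  over an algebraically closed field, not contained in a
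  hyperplane. For $m\geq 3$, the restrictions to $W$ of the forms of
  degree $m$ span a space of dimension at least
  $(w-1)\binom{m-1}{2}$.
\end{lemma}

\begin{proof}
  Let $\delta=\dim W$. Choose a smooth point of $W$, and affine
  coordinates $x_1,\ldots,x_w$ centered at this point such that
  $x_1,\ldots,x_{\delta}$ are local parameters on $W$. To each
  non-zero function on $W$ which is regular at the point, we attach
  the lexicographically smallest exponent in its power series
  expansion. This exponent is additive under products, and the
  non-zero elements of a vector space of dimension $n$ have exactly
  $n$ distinct exponents.

  Let $A\subset\Zz^{\delta}$ be the set of exponents of the affine
  linear functions. It has $w+1$ elements. It contains $0$ and the
  standard basis vectors, so it does not lie on a line. The dimension
  to be estimated is at least the size of the $m$-fold sumset
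  $A+\cdots+A$.

  After applying a general linear map to $\Rr^2$, which cannot enlarge
  the sumset, we may assume that $A$ is a set of $w+1$ points of the
  plane, not all collinear. Its convex hull has a triangulation with
  vertex set $A$, and this has at least $w-1$ triangles. A triangle
  with vertices $a$, $b$, $c$ provides $\binom{m-1}{2}$ distinct
  elements $ia+jb+lc$ of the sumset, where $i,j,l\geq 1$ and
  $i+j+l=m$. They lie in the interior of the triangle dilated by $m$,
  so different triangles provide different elements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-curves}]
  Fix an extension $k'/k$ with $4h^2\leq |k'|\leq 4h^2q$. Let
  $s=\lceil\sqrt{h}\rceil$, so that $s\geq 2$ and $h\leq s^2\leq 4h$.

  Let $Y/k$ be a curve of genus $h$. By the Weil bound, it has a point
  $P\in Y(k')$. By the Riemann--Roch theorem, there are functions
  $u_i$ and $v_j$ in $k'(Y)$, for $0\leq i,j<s$, which are regular
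  outside $P$ and have poles at $P$ of exact orders $2h+i$ and
  $2h+sj$, respectively. The $s^2+3$ functions
\begin{equation}\label{eq-coord}
  1,\quad u_0,\quad u_1,\quad u_iv_j\qquad (0\leq i,j<s)
\end{equation}
have distinct pole orders, all smaller than $8h$. They define a map
from $Y$ to $\Pp^w$, where $w=s^2+2$, whose image $Z$ is not contained
in a hyperplane. Since $u_0$ and $u_1$ have coprime degrees, they
generate the function field, and $Z$ is birational to $Y$.

Choose a uniformizer $t\in k'(Y)$ at $P$, and record the first
$160h+1$ coefficients of the Laurent expansion of each $u_i$ and each
$v_j$. As $Y$ varies, there are at most
$$
|k'|^{2s(160h+1)}=\exp(O(h^{3/2}\log(qh)))
$$
possible records.

Let $I$ be the space of forms of degree $20$ over $\bar{k}$ which
vanish on $Z$. A form of degree $20$ evaluated at the
functions~(\ref{eq-coord}) is regular outside $P$, with a pole of
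order at most $160h$ at $P$. It is zero if and only if the
coefficients of $t^{-160h},\ldots,t^0$ in its expansion vanish. These
coefficients depend only on the form and on the record. Hence $I$ is
determined by the record, and it has codimension at most $160h+1$.

We claim that $Z$ is an irreducible component of the zero set of
$I$. Otherwise, $I$ would vanish on an irreducible variety of
dimension $\geq 2$ containing $Z$. Lemma~\ref{lm-hilbert} would then
show that the codimension of $I$ is at least
$171(w-1)>160h+1$, a contradiction.

The zero set of $I$ is cut out by $w+1$ general elements of $I$. By
B\'ezout's theorem~\cite[Ex. 12.3.1]{fulton}, it has at most
$20^{w+1}=\exp(O(h))$ irreducible components. Each record therefore
arises from at most $\exp(O(h))$ isomorphism classes of curves over
$\bar{k}$, and this finishes the proof.
\end{proof}

\section{Comments}\label{sec-comments}

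(1) The best lower bound that we know for the largest value of
$|\sub(X)|$ is $\exp(c(\log g)^2)$, for some $c>0$ and infinitely many
$g$. As in Kani's examples, it comes from curves with a large abelian
group of automorphisms, and it is reached over a fixed finite
field. For instance, let $q$ be odd, and let $\pi_1,\ldots,\pi_r$ be
distinct monic irreducible polynomials of degree $O(\log r)$. The
field
$$
k(t,\sqrt{\pi_1},\ldots,\sqrt{\pi_r})
$$
has genus $O(2^rr\log r)$. It has at least $2^{\lfloor r^2/4\rfloor}$
subfields of degree $2^{\lfloor r/2\rfloor}$ over $k(t)$, and all of
them have genus $\geq 2$ when $r$ is large.

\medskip

(2) The factor $g/\log g$ in our results comes only from
Lemma~\ref{lm-mult}, and the order of magnitude in that lemma is
sharp. For $Q=q^n$, the Hermitian curve $y^Q+y=x^{Q+1}$ is defined
over $k$ and has genus $g=Q(Q-1)/2$. Its Frobenius eigenvalues over
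$k$ all satisfy $\alpha^{2n}=-Q$, so one of them has multiplicity at
least $g/n$, which is asymptotic to $2g\log q/\log g$ as $n\to\infty$.
A substantial improvement must therefore use more about the maps
$X\to Y$ than the rank of $\Hom_k(J_Y,J_X)$ and the angles between
them.

\medskip

(3) The proof shows that the main term is due to targets of small
genus. If we keep the factor $(\log h)/h$ of
Theorem~\ref{th-franchis}, we find that for $H\geq 2$ the number of
$L\in\sub(X)$ of genus $\geq H$ is at most
$$
\exp\Bigl(O\Bigl(\frac{\log H}{H}\cdot\frac{g\log q}{\log
  g}+g^{6/7}\log(qg)\Bigr)\Bigr).
$$
For fixed $q$, this saves a power of $g$ in the exponent as soon as
$H$ is a positive power of $g$. At the other end,
Proposition~\ref{pr-large} gives the quasi-polynomial bound
$\exp(O((\log g)^3))$ for the subfields of genus at least $g/\log g$,
for large $g$ and over any perfect field.

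\section{Curves over number fields}\label{sec-nf}

We prove Theorem~\ref{th-nf} by showing that distinct subfields remain
distinct after reduction. The reduction of a map may be inseparable,
so it is convenient to work with the projectors $e_L$. These determine
the subfields, a fact on which Kani's method also rests.

\begin{lemma}\label{lm-injective}
  Let $X$ be a curve of genus $\geq 2$ over a perfect field. The map
  $L\mapsto e_L$ is injective on $\sub(X)$.
\end{lemma}

\begin{proof}
  Suppose that $e_L=e_{L'}$. Taking traces, we see that $L$ and $L'$
  have the same genus $h$. Let $X'$ be the curve with function field
  $LL'$, let $g'$ be its genus, and let $\varphi\colon X\to X'$ be the
  natural map. The projector of $L$ on $J_{X'}$ is
  $\varphi_*e_L\varphi^*/\deg\varphi$, and similarly for $L'$. These
  two projectors are thus equal, and Lemma~\ref{lm-ortho} applied to
  $X'$ gives
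$$
2h\leq 2+\frac{2(h-1)^2}{g'-1}.
$$
This means that $g'\leq h$. Since $h\geq 2$, the Riemann--Hurwitz
formula shows that $L=LL'=L'$.
\end{proof}

We also use the following result of Liu and
Lorenzini~\cite[Cor. 4.10]{ll}. Let $R$ be a discrete valuation ring,
and let $f\colon X\to Y$ be a finite morphism of curves over its field
of fractions, where $Y$ has positive genus. If $X$ has a smooth
projective model $\mathcal{X}$ over $R$, then $Y$ has a smooth
projective model $\mathcal{Y}$ over $R$, and $f$ extends to a finite
morphism $\mathcal{X}\to\mathcal{Y}$.

\begin{proof}[Proof of Theorem~\ref{th-nf}]
  Let $k$ be the residue field at the given prime, let $p$ be its
  characteristic, and let $X_0/k$ be the reduction of $X$. By
  Theorem~\ref{th-severi}, it is enough to construct an injection from
  $\sub(X)$ to $\sub(X_0)$.

  Let $L\in\sub(X)$ have genus $h$ and correspond to
  $f\colon X\to Y$. By the result just quoted, $f$ reduces to a finite
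  morphism $f_0\colon X_0\to Y_0$ of the same degree, where $Y_0/k$
  has genus $h$. Let $p^n$ be its degree of inseparability. Since $k$
  is perfect, the field
$$
L_0=k(Y_0)^{1/p^n}
$$
is contained in $k(X_0)$, the extension $k(X_0)/L_0$ is separable, and
$L_0$ has genus $h$. Thus $L_0\in\sub(X_0)$.

Write $f_0=\pi\circ f_1$, where $f_1$ is the map associated with $L_0$
and $\pi$ is purely inseparable. The source and the target of $\pi$
have the same genus, so the relation $\pi_*\pi^*=\deg\pi$ implies that
$\pi^*\pi_*=\deg\pi$. It follows that
$$
e_{L_0}=\frac{(f_1)^*(f_1)_*}{\deg f_1}=\frac{(f_0)^*(f_0)_*}{\deg
  f_0}.
$$
The right-hand side is the image of $e_L$ under the specialization map
$$
\End_F(J_X)\otimes\Qq\longrightarrow \End_k(J_{X_0})\otimes\Qq,
$$
which is injective because it is compatible with the identification of
the $\ell$-adic Tate modules for $\ell\not=p$. Hence $L_0$ determines
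$e_L$, and by Lemma~\ref{lm-injective} it determines $L$.
\end{proof}

\end{document}
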